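\documentclass{amsart}
\usepackage{amssymb,enumerate}

\def\g{\mathfrak g}
\def\k{\mathfrak k}
\def\p{\mathfrak p}
\def\a{\mathfrak a}
\def\n{\mathfrak n}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathcal B}
\def\O{\mathcal O}
\def\bk{\mathbf k}
\def\bs{\mathbf s}
\def\bn{\mathbf n}
\def\Ad{\mathrm{Ad}}
\def\pr{\mathrm{pr}}
\def\diag{\mathrm{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Iwasawa twist and total positivity in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Iwasawa twist, introduced in type $A$ by Bloch and
Karp, is an involution of the totally nonnegative flag variety in every
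Lie type, and we find its action on the cells. It also preserves the
positive part of each $\Theta$-positive structure of Guichard and
Wienhard. As a consequence, closures of nonnegative orbits of the full
symmetric Toda hierarchy are homeomorphic to Bruhat interval polytopes
in all types. We also answer a question left open by Bloch and Karp: a
nontrivial adjoint orbit of the unitary group carries a double bracket
flow which strictly preserves positivity if and only if it is a
Grassmannian.
\end{abstract}

\keywords{Total positivity, Iwasawa decomposition, Toda flows, gradient flows}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a split real semisimple group with Iwasawa decomposition
$G=KAN^+$, and let $M$ be the centralizer of $A$ in $K$. A regular
dominant $\Lambda\in\a$ gives three models of the real flag manifold,
\[
\B=G/B\simeq K/M\simeq\O=\Ad(K)\Lambda .
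\]
The first model contains Lusztig's totally nonnegative part $\B_{\ge0}$.
The third carries the symmetric Toda flows and the gradient flows of
height functions. Inversion in $K$ would turn the Toda flows into the
action of $A$, but inversion does not descend to $K/M$.

For tridiagonal elements this difficulty was overcome by Bloch, Flaschka
and Ratiu (\cite{BFR}), who deduced that an isospectral set of Jacobi
matrices is homeomorphic to a polytope. In type $A$, Bloch and Karp
(\cite{BK1}) extended the construction to all of $\B_{\ge0}$. They
represent a flag by the orthogonal matrix $k$ with nonnegative
left-justified minors, and they prove that $((-1)^{i+j}k_{ji})$ is again
such a matrix. The resulting involution is the \emph{Iwasawa twist} (see
also \cite{BK2}). The same paper studies the gradient flows which
preserve $\B_{\ge0}$, a subject prompted by work of Galashin, Karp and
Lam (\cite{GKL}). The Iwasawa factors of Lusztig's monoid in general
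type were recently considered in \cite{Li}.

We take up two problems from the introduction of \cite{BK1}. The first
is to extend the theory to arbitrary Lie type. The second concerns the
normal metric, whose gradient flows are the double bracket flows. Such
flows can strictly preserve positivity on Grassmannians, they cannot do
so on generic orbits, and the remaining orbits of the unitary group were
left open.

The paper is organized as follows. Section \ref{background} fixes
notation and lists the facts about total positivity that we use.

In Section \ref{bigcell} we define the twist on the big cell of an
arbitrary flag manifold of an arbitrary real semisimple group. The main
point is that it deforms, compatibly with the Bruhat decomposition, to
an anti-automorphism of the unipotent radical. This determines its
action on connected components, and no identities among minors are
needed.

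In Section \ref{split} we deduce that the twist is an involution of
$\B_{\ge0}$ in every type, carrying the cell indexed by $(v,w)$ to the
cell indexed by $(v^{-1},w^{-1})$. In Section \ref{theta} we obtain the
analogue for $\Theta$-positive structures.

In Section \ref{toda} we describe the full symmetric Toda hierarchy on
$\B_{\ge0}$. For type $A$ this description is due to Kodama and Williams
(\cite{KW}) and to Bloch and Karp.

In Section \ref{gradient} we treat gradient flows for the K\"ahler and
normal metrics on regular orbits of all types, and we settle the second
problem. We do not treat singular orbits outside type $A$, nor the
induced metric, which is also considered in \cite{BK1}.

\section{Background and Notation}\label{background}

Let $\g=\k+\p$ be a Cartan decomposition of a real semisimple Lie
algebra. Let $G$ be the group of real points of the simply connected
complex group $G_\C$ with Lie algebra $\g^\C$. It is connected. We write
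$g\mapsto g^\tau$ for the anti-automorphism whose derivative is $-1$ on
$\k$ and $+1$ on $\p$, so that $K=\{g\colon g^\tau=g^{-1}\}$. Fix a
maximal abelian subspace $\a\subset\p$ and a set $\Pi$ of simple
restricted roots. Let $M=Z_K(\a)$ and $W=N_K(\a)/M$. For $w\in W$, $\dot
w$ denotes a representative in $K$, and $w_0$ is the longest element.

Given $\Theta\subset\Pi$, define $h\in\a$ by $\alpha(h)=1$ for
$\alpha\in\Theta$ and $\alpha(h)=0$ for $\alpha\in\Pi\setminus\Theta$.
Let $\g=\sum\g_j$ be the grading by eigenvalues of $\mathrm{ad}(h)$. Let
$G_0$ be the centralizer of $h$ in $G$, and set
\[
U^\pm=\exp\Big(\sum_{j>0}\g_{\pm j}\Big),\qquad P=G_0U^+,\qquad
S=\exp(\g_0\cap\p).
\]
Multiplication maps $U^-\times G_0\times U^+$ diffeomorphically onto an
open subset of $G$. It also maps $K\times S\times U^+$ diffeomorphically
onto $G$, as follows from $G=KP$ and the Cartan decomposition of $G_0$
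(see Chapter VII of \cite{Kn}). We write
\[
g=\bk(g)\bs(g)\bn(g)
\]
for the latter factorization. When $\Theta=\Pi$ it is the Iwasawa
decomposition.

Let $\delta$ be conjugation by $\exp(\pi ih)\in G_\C$. It acts on $\g_j$
by $(-1)^j$. Hence it is an involutive automorphism of $G$ which
commutes with $\tau$, preserves $K$ and $U^\pm$, and fixes $G_0$
pointwise. In particular it commutes with $\bk$, and $\delta(\dot
w)\in\dot wM$. We set
\[
\iota(g)=\delta(g)^{-1}.
\]
This is an involutive anti-automorphism which fixes $\exp(\g_{\pm1})$
pointwise. On $K$ it has a second expression,
\begin{equation}\label{two}
\iota(k)=\delta(k^\tau),\qquad k\in K.
\end{equation}

When we speak of the \emph{split case}, we mean that $\g$ is split and
$\Theta=\Pi$. We then write $N^\pm$, $A$, $B$ for $U^\pm$, $S$, $P$, and
we put $B^-=B^\tau$. Choose Chevalley generators $e_i$ and
$f_i=e_i^\tau$, and let $y_i(t)=\exp(tf_i)$. Let $v_i$ be a highest
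weight vector in the real representation with fundamental highest weight
$\varpi_i$, and let $\Delta_i(g)$ be the coefficient of $v_i$ in the
weight decomposition of $gv_i$. The functions $\Delta_i$ do not vanish
on $N^-B$. An element of $M$ acts on each $v_i$ by a sign, and it is
determined by these signs because $G_\C$ is simply connected.

Let $N^-_{\ge0}$ be the monoid generated by the $y_i(t)$ with $t\ge0$.
For a reduced word $(i_1,\dots,i_m)$ of $w_0$ set
\[
N^-_{>0}=\{y_{i_1}(t_1)\cdots y_{i_m}(t_m)\colon t_1,\dots,t_m>0\}.
\]
Put $G_{\ge0}=N^-_{\ge0}A(N^-_{\ge0})^\tau$ and
$G_{>0}=N^-_{>0}A(N^-_{>0})^\tau$. Let $\B_{>0}=N^-_{>0}B/B$, let
$\B_{\ge0}$ be its closure, and let
\[
\B_{v,w}=\B_{\ge0}\cap(B^-\dot vB/B)\cap(B\dot wB/B).
\]
We will use the following known results. Parts (a)--(c) are in
\cite{L}, part (d) is in \cite{R}, and for part (e) see \cite{BH} and
Section 7 of \cite{TW}.

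\begin{proposition}\label{known} In the split case:
\begin{enumerate}
\item[(a)] $N^-_{>0}$ does not depend on the reduced word, is dense in
$N^-_{\ge0}$, and is a connected component of $N^-\cap B\dot w_0B$.
\item[(b)] $G_{\ge0}\B_{\ge0}\subset\B_{\ge0}$ and
$G_{>0}\B_{\ge0}\subset\B_{>0}$.
\item[(c)] For $X_0\in\a$, the element $\exp(X_0+\sum c_i(e_i+f_i))$
lies in $G_{\ge0}$ if all $c_i\ge0$, and in $G_{>0}$ if all $c_i>0$.
\item[(d)] $\B_{v,w}$ is nonempty exactly when $v\le w$, and it is then
a cell. In particular $\dot wB\in\B_{\ge0}$ for every $w$.
\item[(e)] If $v\le u\le w$, then $\B_{v,w}\subset\dot uN^-B/B$.
\end{enumerate}
\end{proposition}

\section{The Twist on the Big Cell}\label{bigcell}

In this section $\g$ and $\Theta$ are arbitrary.

\begin{lemma}\label{section}
Let $\Sigma=K\cap U^-SU^+$.
\begin{enumerate}
\item[(a)] The map $\bk\colon U^-\to\Sigma$ is a bijection. Its inverse
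takes the $U^-$ factor.
\item[(b)] $\iota(\Sigma)=\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ normalizes $U^+$ and is closed under inversion, the set $SU^+$
is closed under inversion. Therefore, for $u\in U^-$ and $k\in K$, the
conditions $u\in kSU^+$ and $k\in uSU^+$ are equivalent. This gives (a).
If $k=usn\in\Sigma$, then $\iota(k)=\delta(n^\tau)\,s\,\delta(u^\tau)$
by (\ref{two}), and this lies in $\Sigma$.
\end{proof}

\begin{defn}
The \emph{twist} is the real analytic involution $\vartheta$ of $U^-$
determined by
\[
\bk(\vartheta(u))=\iota(\bk(u)).
\]
\end{defn}

To make this explicit, write $u=ksn$ with $k=\bk(u)$, $s=\bs(u)$ and
$n=\bn(u)$. Then $k^\tau=s^{-1}(n^\tau)^{-1}u^\tau$, so (\ref{two})
gives $\iota(k)=s^{-1}\iota(n^\tau)\delta(u^\tau)$. Taking the $U^-$
factor, we obtain
\begin{equation}\label{formula}
\vartheta(u)=s^{-1}\iota(n^\tau)s,\qquad\text{where}\quad
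u^\tau u=n^\tau s^2n.
\end{equation}

\begin{notation}
For $w\in W$ we write $U_w=U^-\cap P\dot wP$.
\end{notation}

\begin{theorem}\label{components}
Both $\vartheta$ and $\iota$ map $U_w$ homeomorphically onto
$U_{w^{-1}}$. For each connected component $C$ of $U_w$,
\[
\vartheta(C)=\iota(C).
\]
\end{theorem}

\begin{proof}
We have $\iota(P\dot wP)=P\dot w^{-1}P$, $\iota(U^-)=U^-$, and
$\bk(u)\in uP$. The first assertion follows.

For $t>0$ let $d_t$ be conjugation by $\exp(-(\log t)h)$. It acts on
$\g_{-j}$ by $t^j$, so $d_t(u)\to1$ as $t\to0$ for each $u\in U^-$. It
fixes $G_0$ pointwise, commutes with $\iota$, preserves each $U_w$, and
satisfies $(d_tg)^\tau=d_t^{-1}(g^\tau)$. Fix $u\in C$ and consider the
path
\[
\gamma(t)=d_t^{-1}\big(\vartheta(d_tu)\big),\qquad 0<t\le1 .
\]
It lies in $U_{w^{-1}}$ and ends at $\vartheta(u)$. We claim that
$\gamma(t)\to\iota(u)$ as $t\to0$.

Put $s_t=\bs(d_tu)$ and $n_t=\bn(d_tu)$. Applying $d_t^{-1}$ to
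$(d_tu)^\tau d_tu=n_t^\tau s_t^2n_t$ gives
\begin{equation}\label{scaled}
(d_{t^2}u)^\tau\,u=d_t^{-1}(n_t^\tau)\cdot s_t^2\cdot d_t^{-1}(n_t).
\end{equation}
The right side of (\ref{scaled}) is a factorization in $U^-G_0U^+$, and
the left side tends to $u$. The factors depend continuously on the
product, so $d_t^{-1}(n_t^\tau)\to u$ and $s_t^2\to1$. Since $\exp$
embeds $\p$ in $G$, we also have $s_t\to1$. By (\ref{formula}),
\[
\gamma(t)=s_t^{-1}\,\iota\big(d_t^{-1}(n_t^\tau)\big)\,s_t\to\iota(u),
\]
as claimed. Thus $\vartheta(u)$ and $\iota(u)$ are joined by a path in
$U_{w^{-1}}$. The sets $\vartheta(C)$ and $\iota(C)$ are connected
components of $U_{w^{-1}}$, so they coincide.
\end{proof}

\section{The Split Case}\label{split}

We now pass to the boundary of the big cell. This is done in $K$, where
the twist is the restriction of the globally defined map $\iota$.

\begin{defn}
Let $K_{>0}=\bk(N^-_{>0})$, and let $K_{\ge0}$ be its closure in $K$.
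\end{defn}

\begin{lemma}\label{lift}$\phantom{a}$
\begin{enumerate}
\item[(a)] The map $k\mapsto kB$ is a homeomorphism from $K_{\ge0}$ onto
$\B_{\ge0}$.
\item[(b)] If $a\in A$ and $k\in K_{\ge0}$, then $\bk(ak)\in K_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (a) sends $K_{>0}$ onto $\B_{>0}$. Since $K_{\ge0}$ is
compact, its image is $\B_{\ge0}$, and it suffices to prove injectivity.
Fix $g\in G_{>0}$. By Proposition \ref{known}(b), $gK_{\ge0}\subset
N^-B$. Hence $k\mapsto\Delta_i(gk)$ has no zero on the connected set
$K_{\ge0}$, and its sign there is constant. Suppose that $k$ and $km$
both lie in $K_{\ge0}$, with $m\in M$. From
$\Delta_i(gkm)=\Delta_i(gk)\Delta_i(m)$ we get $\Delta_i(m)=1$ for all
$i$, so $m=1$.

For (b), note that $\bk(a\bk(u))=\bk(aua^{-1})$ and that conjugation by
$a$ preserves $N^-_{>0}$. Now take closures.
\end{proof}

\begin{theorem}\label{main} In the split case:
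\begin{enumerate}
\item[(a)] $\iota(K_{>0})=K_{>0}$ and $\iota(K_{\ge0})=K_{\ge0}$.
\item[(b)] The formula $\vartheta(kB)=\iota(k)B$, for $k\in K_{\ge0}$,
defines an involutive homeomorphism of $\B_{\ge0}$.
\item[(c)] $\vartheta(\B_{v,w})=\B_{v^{-1},w^{-1}}$ for all $v\le w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The anti-automorphism $\iota$ fixes each $y_i(t)$, and the reverse of a
reduced word for $w_0$ is again one. Hence $\iota(N^-_{>0})=N^-_{>0}$.
By Proposition \ref{known}(a) and Theorem \ref{components},
$\vartheta(N^-_{>0})=N^-_{>0}$. This says that $\iota(K_{>0})=K_{>0}$,
and (a) follows by continuity. Part (b) follows from (a) and Lemma
\ref{lift}(a).

For (c), let $k\in K_{\ge0}$ lie in $B^-\dot vB\cap B\dot wB$. Inversion
preserves $B$, whereas $\tau$ exchanges $B$ and $B^-$. Therefore
\[
k^{-1}\in B\dot w^{-1}B\qquad\text{and}\qquad k^\tau\in B^-\dot v^{-1}B.
\]
But $k^{-1}=k^\tau$, and $\delta$ preserves both double cosets. So
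$\vartheta(\B_{v,w})\subset\B_{v^{-1},w^{-1}}$. Equality holds because
$\vartheta$ is an involution.
\end{proof}

\begin{remark}
For $G=SL(n,\R)$ we have $\iota(k)_{ij}=(-1)^{i+j}k_{ji}$, and the
elements of $K_{\ge0}$ have nonnegative left-justified minors. Thus
$\vartheta$ is the map of \cite{BK1}.
\end{remark}

\section{The $\Theta$-Positive Case}\label{theta}

Now let $\g$ be simple and equipped with a $\Theta$-positive structure
in the sense of \cite{GW}. Besides the split algebras, these structures
occur for the Hermitian algebras of tube type, for the indefinite
orthogonal algebras, and for the exceptional algebras with restricted
root system $F_4$. The structure provides closed convex cones
$c_\alpha\subset\g_{-1}$, indexed by $\alpha\in\Theta$. The positive
semigroup $U^-_{>0}$ is the interior of the subsemigroup of $U^-$
generated by the sets $\exp(c_\alpha)$. We need one theorem from
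\cite{GW}: the set $U^-_{>0}$ is a connected component of $U^-\cap P\dot
w_0P$.

\begin{theorem}
For every $\Theta$-positive structure, the twist (\ref{formula})
restricts to a real analytic involution of $U^-_{>0}$. The set
$\bk(U^-_{>0})$ and its closure in $K$ are stable under $\iota$.
\end{theorem}

\begin{proof}
The anti-automorphism $\iota$ fixes each $\exp(c_\alpha)$ pointwise. It
therefore preserves the semigroup that these sets generate, and also its
interior. Theorem \ref{components} gives
$\vartheta(U^-_{>0})=\iota(U^-_{>0})=U^-_{>0}$. The last assertion
follows from the definition of $\vartheta$.
\end{proof}

\section{Toda Flows}\label{toda}

We return to the split case. Fix a regular dominant $\Lambda\in\a$, and
identify $\B$ with $\O=\Ad(K)\Lambda$ by $kB\mapsto\Ad(k)\Lambda$. We
write $\O_{>0}$, $\O_{\ge0}$ and $\O_{v,w}$ for the corresponding
subsets, and we regard $\vartheta$ as a map of $\O_{\ge0}$.

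Let $\pr_\k$ be the projection onto $\k$ along $\a+\n^+$, and let
$\pr_\a$ be the orthogonal projection of $\p$ onto $\a$. The \emph{full
symmetric Toda hierarchy} consists of the flows
\begin{equation}\label{todaeq}
\dot L=[L,\pr_\k\nabla H(L)],\qquad L\in\O,
\end{equation}
where $H$ is a $K$-invariant polynomial on $\p$. The Toda flow itself
has $\nabla H(L)=L$. Since $\Lambda$ is regular, the vectors $\nabla
H(\Lambda)$ fill out $\a$, by Chevalley's restriction theorem.

\begin{theorem}\label{todathm}
Let $L_0\in\O_{v,w}$.
\begin{enumerate}
\item[(a)] The solution of (\ref{todaeq}) through $L_0$ stays in
$\O_{v,w}$ for all $t\in\R$, and in $\B$ it satisfies
\[
\vartheta(L(t))=\exp(t\nabla H(\Lambda))\cdot\vartheta(L_0).
\]
\item[(b)] Under the Toda flow, $L(t)\to v\Lambda$ as $t\to+\infty$ and
$L(t)\to w\Lambda$ as $t\to-\infty$.
\item[(c)] The map $\pr_\a\circ\vartheta$ is a homeomorphism from the
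closure of the orbit of $L_0$ under the hierarchy onto the Bruhat
interval polytope
\[
\mathrm{conv}\{u^{-1}\Lambda\colon v\le u\le w\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We solve (\ref{todaeq}) by factorization, following Symes (\cite{S}).
Write $L_0=\Ad(k_0)\Lambda$ with $k_0\in K_{\ge0}$, let $\xi=\nabla
H(\Lambda)$, and factor
\[
e^{t\xi}k_0^{-1}=q(t)b(t),\qquad q(t)\in K,\quad b(t)\in AN^+.
\]
Put $L=\Ad(q^{-1})\Lambda$. Differentiation gives $q^{-1}\dot q+\dot
bb^{-1}=\Ad(q^{-1})\xi=\nabla H(L)$. Hence $q^{-1}\dot q=\pr_\k\nabla
H(L)$, and $\dot L=[L,q^{-1}\dot q]$ is equation (\ref{todaeq}).
Moreover
\[
\iota(q^{-1})=\delta(q)=\bk\big(e^{t\xi}\iota(k_0)\big).
\]
By Theorem \ref{main}(a) and Lemma \ref{lift}(b) this element lies in
$K_{\ge0}$, and therefore so does $q^{-1}$. This proves the formula in
(a). The action of $A$ preserves $\B_{v^{-1},w^{-1}}$, so the rest of
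(a) follows from Theorem \ref{main}(c).

Let $x=\vartheta(L_0)$. This point lies in both $N^-\dot v^{-1}B/B$ and
$N^+\dot w^{-1}B/B$. Conjugation by $e^{t\Lambda}$ contracts $N^-$ as
$t\to+\infty$, and it contracts $N^+$ as $t\to-\infty$. So
$e^{t\Lambda}x$ has the limits $\dot v^{-1}B$ and $\dot w^{-1}B$. Since
$\vartheta(\dot uB)=\dot u^{-1}B$ by Theorem \ref{main}(c), we obtain
(b).

By (a), $\vartheta$ maps the orbit closure in (c) homeomorphically onto
$\overline{Ax}$. Let $T=\exp(i\a)$. In the complex flag manifold, the
closure of the complex torus orbit of $x$ is $T\cdot\overline{Ax}$. Each
$T$-orbit meets $\overline{Ax}$ at most once. To see this, take an
equivariant projective embedding and write $x=[\sum x_\eta]$ in terms of
weight vectors. The points of $\overline{Ax}$ have the form $[\sum
c_\eta x_\eta]$ with $c_\eta\ge0$, and such a point is determined by the
norms of its components.

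Atiyah's theorem (Theorem 2 of \cite{A}) states that the momentum map
induces a homeomorphism from the closure of a complex torus orbit,
modulo $T$, onto the convex hull of the images of the fixed points in
that closure. On $\O$ the momentum map is $\pr_\a$, so it remains to
find the fixed points in $\overline{Ax}$. If $\dot u^{-1}B$ is one of
them, the closure relations for the two Bruhat decompositions give $v\le
u\le w$. Conversely, for such $u$, Proposition \ref{known}(e) gives
$x\in\dot u^{-1}N^-B/B$, and then $\exp(tu^{-1}\Lambda)x\to\dot u^{-1}B$
as $t\to+\infty$.
\end{proof}

\section{Gradient Flows}\label{gradient}

We remain in the split case. The orbit $\O$ is the real locus of an
adjoint orbit of the compact form of $G_\C$, which we view inside
$\p+i\k$. Let $X\in\p+i\k$. Up to normalization, the gradient flow of
the height function $\langle\cdot,X\rangle$ is the action of $\exp(tX)$
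for the K\"ahler metric. For the normal metric it is the double bracket
flow
\begin{equation}\label{double}
\dot L=[L,[L,X]]
\end{equation}
(see \cite{BK1}). We say that a flow \emph{preserves positivity} if it
maps $\O_{\ge0}$ into itself for all $t>0$. It does so \emph{strictly}
if it maps $\O_{\ge0}$ into $\O_{>0}$ for all $t>0$. For $X\in\p$, the
flow (\ref{double}) lifts to $K$ as
\begin{equation}\label{liftflow}
\dot k=[X,L]\,k,\qquad L=\Ad(k)\Lambda .
\end{equation}

\begin{lemma}\label{tangent}
Let $g(t)$ be a smooth curve in $G$ such that $g(0)=1$ and
$g(t)B\in\B_{\ge0}$ for small $t\ge0$. Then the $\n^-$ component of
$\dot g(0)$ lies in $\sum\R_{\ge0}f_i$.
\end{lemma}

\begin{proof}
For small $t$ write $g(t)B=u(t)B$ with $u(t)\in N^-$. The component in
question is $\dot u(0)$, and for $t\ge0$ the element $u(t)$ lies in the
closure of $N^-_{>0}$. Let $\sigma_i\colon N^-\to\R$ be the homomorphism
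which sends $y_i(t)$ to $t$ and the other $y_j(t)$ to $0$, and let
$\sigma=\sum\sigma_i$. Work in a faithful representation, and let
$C=\max\|f_i\|$. Expanding a product of exponentials gives
\[
\Big\|u-1-\sum\sigma_i(u)f_i\Big\|\le e^{C\sigma(u)}-1-C\sigma(u),
\qquad\sigma_i(u)\ge0,
\]
for $u\in N^-_{>0}$, and hence for $u$ in its closure. Since
$\sigma(u(t))=O(t)$, we have $u(t)=1+\sum\sigma_i(u(t))f_i+O(t^2)$. The
lemma follows.
\end{proof}

\begin{theorem}\label{regular}
Let $\Lambda$ be regular.
\begin{enumerate}
\item[(a)] The action of $\exp(tX)$ preserves positivity if and only if
\begin{equation}\label{jacobi}
X=X_0+\sum c_i(e_i+f_i),\qquad X_0\in\a,\quad c_i\ge0 .
\end{equation}
It does so strictly if and only if, in addition, all $c_i>0$.
\item[(b)] Suppose that $\g$ is simple of rank at least two. If
(\ref{double}) preserves positivity, then $X\in\a$. In particular,
(\ref{double}) never preserves positivity strictly.
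\end{enumerate}
\end{theorem}

\begin{proof}
Identify the tangent space to the complex flag manifold at $\Lambda$
with $(\n^-)^\C$. The initial velocities of the two flows are
$\sum_{\alpha>0}X_{-\alpha}$ and
$\sum_{\alpha>0}\alpha(\Lambda)X_{-\alpha}$. If positivity is preserved,
the velocity is real, so $X\in\p$. Lemma \ref{tangent} then gives
(\ref{jacobi}) in both cases.

The sufficiency statements in (a) follow from Proposition \ref{known}(b)
and (c). If some $c_j=0$, then $\exp(tX)$ lies in a proper parabolic
subgroup containing $B$. Such a subgroup misses $B\dot w_0B$, so the
flow is not strict.

For (b), fix $j$ and choose a node $i$ adjacent to $j$. For
$0<\theta<\pi/2$ start (\ref{liftflow}) at
\[
k=\exp\theta(f_i-e_i)=\bk(y_i(\tan\theta))\in K_{\ge0}.
\]
A calculation in $SL(2,\R)$ gives $L=\Lambda'+c(e_i+f_i)$, where
$\Lambda'\in\a$ and $c=\alpha_i(\Lambda)\sin\theta\cos\theta>0$. The
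lifted solution $k(t)$ stays in $K_{\ge0}$ for $t\ge0$, by Lemma
\ref{lift}(a) and uniqueness of path lifting for the covering $K\to\O$.

In the representation generated by $v_j$, the weight space of weight
$\varpi_j-\alpha_i-\alpha_j$ is the line spanned by $f_if_jv_j\ne0$. Let
$\ell$ be the corresponding coefficient. Expanding a product of
exponentials shows that $\ell\ge0$ on $N^-_{>0}v_j$, and therefore on
$K_{\ge0}v_j$. Since $kv_j=v_j$ and $\ell(v_j)=0$, we conclude that
$\ell([X,L]v_j)\ge0$. On the other hand,
\[
Lv_j=\varpi_j(\Lambda')v_j\qquad\text{and}\qquad
Xv_j=\varpi_j(X_0)v_j+c_jf_jv_j,
\]
so that $\ell([X,L]v_j)=-cc_j$. Thus $c_j=0$ for every $j$, and
$X\in\a$. The flow then fixes $\Lambda$, which is not in $\O_{>0}$.
\end{proof}

For the rest of the paper $G=SL(n,\R)$, and
$\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ with
$\lambda_1\ge\dots\ge\lambda_n$ is allowed to be singular. The trace of
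$\Lambda$ plays no role. Let
\[
D=\{m\colon\lambda_m>\lambda_{m+1}\}.
\]
For $L\in\O$ and $m\in D$, let $V_m(L)$ be the sum of the eigenspaces
with eigenvalue at least $\lambda_m$. These subspaces identify $\O$ with
a partial flag manifold. As in \cite{BK1}, $\O_{\ge0}$ and $\O_{>0}$ are
the images of $\B_{\ge0}$ and $\B_{>0}$. Up to a common sign, the
Pl\"ucker coordinates of $V_m(L)$ are nonnegative on $\O_{\ge0}$ and
positive on $\O_{>0}$. When $D=\{1,n-1\}$ we will need further
inequalities, and these come from the twist.

\begin{lemma}\label{alternate}
Let $x$ and $y$ be the first and last columns of $k\in K_{\ge0}$, and
let $S_m=\sum_{b\le m}x_by_b$. Then $(-1)^{n+m}S_m\ge0$ for $1\le m\le
n-1$.
\end{lemma}

\begin{proof}
Let $\omega$ be the exterior product of the first $m$ columns of
$\iota(k)$. Its coordinates $\omega_I$ are nonnegative by Theorem
\ref{main}. We compute in two ways the $(1,n)$ entry of the orthogonal
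projection onto the span of these columns. It equals
\[
\sum_{b\le m}\iota(k)_{1b}\,\iota(k)_{nb}=(-1)^{n+1}S_m.
\]
If the matrix unit $E_{1n}$ acts as a derivation on $\bigwedge^m\R^n$,
the same entry is
\[
\langle\omega,E_{1n}\omega\rangle
=(-1)^{m-1}\sum_J\omega_{\{1\}\cup J}\,\omega_{J\cup\{n\}},
\]
where $J$ runs over the subsets of $\{2,\dots,n-1\}$ of size $m-1$.
Comparing signs proves the lemma.
\end{proof}

\begin{theorem}\label{typeA}
Let $\Lambda$ be a nonscalar diagonal matrix as above. There is a
Hermitian matrix $X$ for which (\ref{double}) strictly preserves
positivity if and only if $\Lambda$ has exactly two distinct
eigenvalues.
\end{theorem}

\begin{proof}
If there are two eigenvalues, the normal and K\"ahler metrics are
proportional. Any $X$ of the form (\ref{jacobi}) with all $c_i>0$ will
then do, by Proposition \ref{known}(b) and (c). This case is in
\cite{BK1}.

Suppose that $|D|\ge2$ and that (\ref{double}) preserves positivity. Let
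$\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\R^n$. We will
show that $\epsilon_2$ is an eigenvector of $X$.

For every rearrangement $\mu$ of $\lambda$, the matrix $\diag(\mu)$ lies
in $\O_{\ge0}$ by Proposition \ref{known}(d). The velocity there has
entries $(\mu_a-\mu_b)^2X_{ab}$, and these must be real. Hence $X$ is
real and symmetric.

We will repeatedly use the following consequence of (\ref{liftflow}).
Let $L\in\O_{\ge0}$ and $m\in D$, and let $\omega\in\bigwedge^m\R^n$
represent $V_m(L)$ and have nonnegative coordinates. Then
\begin{equation}\label{principle}
\omega_J=0\quad\Longrightarrow\quad([X,L]\omega)_J\ge0 .
\end{equation}
Given a set $I$ of size $m\in D$, choose $L=\diag(\mu)$ with its $m$
largest entries in the positions $I$. For $a\in I$ and $b\notin I$ we
have $[X,L]_{ba}=(\mu_a-\mu_b)X_{ab}$ and $\mu_a>\mu_b$. Applying
(\ref{principle}) to $J=(I\setminus\{a\})\cup\{b\}$, we find
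\begin{equation}\label{sign}
(-1)^{r}X_{ab}\ge0,
\end{equation}
where $r$ is the number of elements of $I$ strictly between $a$ and $b$.
In particular $X_{12}\ge0$ and $X_{23}\ge0$.

Next we show that
\begin{equation}\label{far}
X_{13}=0\qquad\text{and}\qquad X_{2b}=0\quad\text{for }b\ge4 .
\end{equation}
Suppose first that $D$ contains some $m$ with $2\le m\le n-2$. For
$b\ge4$ there is a set $I$ of size $m$ which contains $1$ and $2$ but
neither $3$ nor $b$. Replacing $1$ by $3$ changes the parity of $r$ for
the pair $(2,b)$, so (\ref{sign}) gives $X_{2b}=0$. Likewise there is a
set $I$ which contains $1$ and $2$ but neither $3$ nor $4$. Replacing
$2$ by $4$ gives $X_{13}=0$.

Otherwise $D=\{1,n-1\}$. For the pair $(1,3)$ we have $r=0$ when $m=1$
and $r=1$ when $m=n-1$, so again $X_{13}=0$. For $b\ge4$, start the flow
at $\diag(\mu)$ with $\mu_2=\lambda_1$ and $\mu_b=\lambda_n$. These two
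eigenvalues are simple. Let $x(t)$ and $y(t)$ be smooth unit
eigenvectors for them, with $x(0)=\epsilon_2$ and $y(0)=\epsilon_b$.
Lemma \ref{alternate} gives $S_2S_3\le0$ for $t\ge0$, since this product
does not depend on the signs of $x$ and $y$. But by (\ref{liftflow}),
both $S_2$ and $S_3$ are equal to
\[
t\,\dot y_2(0)+O(t^2)=t(\lambda_n-\lambda_1)X_{2b}+O(t^2).
\]
Hence $X_{2b}=0$. This proves (\ref{far}).

It remains to treat $X_{12}$ and $X_{23}$. Since $|D|\ge2$, we can
choose $\mu$ with $\mu_1>\mu_2>\mu_3$. For $i=1,2$ and $0<\theta<\pi/2$
put
\[
L_i=\Ad(\exp\theta(f_i-e_i))\,\diag(\mu).
\]
The upper triangular subgroup of the $i$th copy of $SL(2,\R)$ fixes the
partial flag of $\diag(\mu)$. So the flag of $L_i$ is the image of that
flag under $y_i(\tan\theta)$, and $L_i\in\O_{\ge0}$. The only nonzero
off-diagonal entries of $L_i$ are in positions $(i,i+1)$ and $(i+1,i)$.
They are equal to $\kappa_i=(\mu_i-\mu_{i+1})\sin\theta\cos\theta>0$.
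Using $X_{13}=0$, we compute
\[
[X,L_1]_{31}=\kappa_1X_{23},\qquad [X,L_2]_{31}=-\kappa_2X_{12}.
\]
For $L_1$ let $I=\{a\colon\mu_a\ge\mu_2\}$, and for $L_2$ let
$I=\{a\colon\mu_a\ge\mu_1\}$. In each case $|I|\in D$, the space
$V_{|I|}(L_i)$ is the coordinate subspace indexed by $I$, and $I$
contains $1$ but not $3$. It contains $2$ in the first case only.
Applying (\ref{principle}) to $J=(I\setminus\{1\})\cup\{3\}$ therefore
gives
\[
-\kappa_1X_{23}\ge0\qquad\text{and}\qquad-\kappa_2X_{12}\ge0 .
\]
So $X_{12}=X_{23}=0$. Together with (\ref{far}), this shows that
$\epsilon_2$ is an eigenvector of $X$.

Finally, start the flow at $\diag(\mu)$ with $\mu_2=\lambda_n$. Both
this matrix and $X$ preserve the decomposition
$\R\epsilon_2\oplus\epsilon_2^\perp$, so
$L(t)\epsilon_2=\lambda_n\epsilon_2$ for all $t$. Then $V_m(L(t))$ is
orthogonal to $\epsilon_2$ for each $m\in D$, and its Pl\"ucker
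coordinates involving the index $2$ vanish. This solution never enters
$\O_{>0}$, so the flow does not preserve positivity strictly.
\end{proof}

\end{document}
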